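\documentclass[a4paper,12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\HH}{\mathbb H}
\newcommand{\mP}{\mathcal P}
\newcommand{\mF}{\mathcal F}
\newcommand{\sT}{\mathsf T}
\newcommand{\OT}{\mathrm{OT}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\ddt}{\frac{\mathrm d}{\mathrm dt}}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Tr}{Tr}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\setlist[enumerate]{label=(\alph*)}
\numberwithin{equation}{section}

\title{The Wasserstein gradient flow of the Sinkhorn divergence for general targets:
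global convergence by annealing and rigidity at fixed regularization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the Wasserstein gradient flow of the Sinkhorn divergence toward an arbitrary sub-Gaussian target in $\R^d$, and prove that it is well posed for every source with finite second moment. If the regularization decreases to zero along the flow, however slowly, every source with a density converges to the target. For a geometric schedule and a source of finite entropy, the Wasserstein error is $O(te^{-t})$, with explicit constants and no regularity assumption on the target. The exponent is optimal, and the limiting flow map is a nearly optimal transport map. At fixed regularization we prove that fast convergence forces the target to be the image of the source under a real-analytic diffeomorphism. In particular, from a source with a density to a target without one, the divergence cannot decay like a higher power than $t^{-2}$. This is sharp, and confirms a slowdown conjectured by Hardion and Lacombe. From a Gaussian source to a compactly supported density, the Wasserstein error does not decay like any power of $t$.
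\end{abstract}

\section{Introduction}

The Wasserstein gradient flow of the Sinkhorn divergence moves a source measure toward a target along a velocity field that can be estimated from samples. Carlier, Chizat and Laborde \cite[\S4.2]{CCL} asked whether it reaches the target. Hardion and Lacombe \cite{HL} answered for Gaussian measures, with rates, and asked what remains true in general. We treat all sub-Gaussian targets, in every dimension, and we allow the regularization parameter to depend on time.

For $\mu,\rho\in\mP_2(\R^d)$ and $\eps>0$, let
\begin{align*}
\OT_\eps(\mu,\rho)&=\min_{\pi\in\Pi(\mu,\rho)}\int\tfrac12|x-y|^2\dd\pi+\eps\,\KL(\pi|\mu\otimes\rho),\\
S_\eps(\mu,\rho)&=\OT_\eps(\mu,\rho)-\tfrac12\OT_\eps(\mu,\mu)-\tfrac12\OT_\eps(\rho,\rho).
\end{align*}
Let $\pi_{\mu,\rho}$ be the minimizer and $T_{\mu,\rho}(x)$ the conditional mean of $y$ given $x$ under it. A \emph{schedule} is a nonincreasing $C^1$ function $t\mapsto\eps_t>0$ on $[0,\infty)$. Given a target $\nu$ and a source $\mu_0$, we consider
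\begin{equation}\label{eq:flow}
\dot\mu_t+\dive(\mu_tv_t)=0,\qquad v_t=T_{\mu_t,\nu}-T_{\mu_t,\mu_t},\tag{SWGF}
\end{equation}
where both maps are computed with the parameter $\eps_t$. The field $v_t$ is minus the Wasserstein gradient of $S_{\eps_t}(\cdot,\nu)$. A constant schedule gives the flow of \cite{HL}, up to factors $2$ in $t$ and $\eps$ that come from our normalization of the cost.

The following statement collects Theorems \ref{thm:wp}, \ref{thm:conv}, \ref{thm:exp} and Corollary \ref{cor:slow}.

\begin{theorem}\label{thm:main}
Let $\nu$ be sub-Gaussian and let $\mu_0\in\mP_2(\R^d)$ have a density. For every schedule, \eqref{eq:flow} has a unique solution, and the following holds.
\begin{enumerate}
\item If $\eps_t\to0$, then $W_2(\mu_t,\nu)\to0$.
\item If $\eps_t=\eps_0e^{-2t}$ and $\mu_0$ has finite entropy, then for all $t\ge0$
\[
W_2(\mu_t,\nu)\le e^{-t}\big(A_0+(3+2t)\sqrt{d\eps_0}\big),
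\]
where $A_0$ is explicit and tends to $W_2(\mu_0,\nu)$ as $\eps_0\to0$. The flow map converges to a map transporting $\mu_0$ to $\nu$, which tends to the Brenier map as $\eps_0\to0$.
\item If $\eps_t\equiv\eps$ and $\nu$ has no density, then $\int_0^\infty S_\eps(\mu_t,\nu)^{1/2}\dd t=\infty$. If $\nu$ charges a submanifold of dimension less than $d$, then $\limsup_{t\to\infty}t^2S_\eps(\mu_t,\nu)>0$.
\item If $\eps_t\equiv\eps$, $\mu_0$ is Gaussian and $\nu$ has a compactly supported density, then for every $\delta>0$, $\limsup_{t\to\infty}t^\delta W_2(\mu_t,\nu)=\infty$.
\end{enumerate}
\end{theorem}

For instance, from a Gaussian to the uniform measure on a square, no fixed $\eps$ gives even a polynomial rate, while annealing gives the rate of the unregularized flow up to a factor $t$. Items (c) and (d) come from a rigidity phenomenon (Theorem \ref{thm:rigid}): at fixed $\eps$, fast convergence is possible only if $\nu$ is an analytic deformation of $\mu_0$. The exponential rates of \cite{HL} belong to this exceptional case. We do not decide whether the flow converges at fixed $\eps$. Our lower bounds hold whether it does or not.

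\paragraph{Outline and Contributions.}
Section \ref{sec:back} gathers estimates on entropic transport. Section \ref{sec:wp} proves existence and uniqueness for unbounded supports, a question left open in \cite[\S3.3]{HL} and \cite{Feng}. Section \ref{sec:anneal} proves global convergence. The exponential rate follows from a differential inequality for the entropy of the optimal plan relative to a heat kernel. Section \ref{sec:rigid} proves the rigidity theorem. There we show that the dissipated energy controls the velocity in analytic norms, so that a fast flow has an analytic limiting map.

\subsection{Related work}

\paragraph{The gradient flow of $S_\eps$.}
The flow appears in the experiments of \cite{Feydy}, and it now drives one-step generative models \cite{He,Han}. It is well posed for compactly supported measures \cite{CCL,Han}. For Gaussian measures with commuting covariances, \cite{HL} finds an exponential rate when the supports agree and a polynomial bound when the target has lower dimension. It conjectures in \S6 that rates drop for every target without a density.

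The closest result for general targets is due to Feng \cite{Feng}. For compactly supported measures, a source with a density and fixed $\eps$, it gives $\limsup_tW_2^2(\mu_t,\nu)<5.013\,d\eps$, with no rate and without convergence. We borrow three ideas from that paper: the self-transport bound of Lemma \ref{lem:self}(a), the moment bound \eqref{eq:mom}, and the use of volume growth to control conditional variances in Theorem \ref{thm:conv}.

\paragraph{Rates for kernel flows.}
For Sobolev kernel discrepancies on the torus, Chizat, Colombo, Colombo and Fern\'andez-Real \cite{CCCF} prove local polynomial rates, and global exponential rates in the Coulomb case. For uniform targets and kernels commuting with the Laplacian, Lin and Rigollet \cite{LR} use the entropy as a Lyapunov function to obtain an $o(1/t)$ energy decay. They construct particular solutions showing that this is sharp. Our lower bounds apply instead to every trajectory of the nonlinear flow outside an analytic class, without smallness assumptions.

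\paragraph{Annealing.}
Decreasing $\eps$ is a standard way to accelerate Sinkhorn's algorithm \cite{Schmitzer}. For kernel drifting flows, Turan et al.\ \cite{Turan} propose a decreasing bandwidth on the basis of a linearized Fourier analysis. St\'ephanovitch and Aamari \cite{SA} prove lower bounds at fixed bandwidth, and local exponential convergence of a multiscale field near uniform and Gaussian laws. Our convergence results are global and hold for singular targets as well.

\subsection{Notations and setting}

The target $\nu$ is always \emph{sub-Gaussian}: $\int e^{c|y|^2}\dd\nu<\infty$ for some $c>0$. We write $m_\mu$ for the mean of $\mu$ and $M(\mu)=\int|x|^2\dd\mu$. If $\mu$ has a density $\varrho$, its entropy is $H(\mu)=\int\varrho\log\varrho\in(-\infty,\infty]$. The open ball of radius $R$ in $\R^d$ is $B_R$, and $z$ denotes a point of $\mathbb C^d$. A \emph{solution} of \eqref{eq:flow} is a $W_2$-continuous curve solving it in the sense of distributions. Along a solution we set
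\[
S_t=S_{\eps_t}(\mu_t,\nu),\quad W_t=W_2(\mu_t,\nu),\quad D_t=\|v_t\|_{L^2(\mu_t)},\quad \Gamma_t=\int|x-y|^2\dd\pi_{\mu_t,\nu}.
\]

\section{Background and preliminary results}\label{sec:back}

\subsection{Potentials and barycentric maps}

For $\mu,\rho\in\mP_2(\R^d)$, the plan $\pi_{\mu,\rho}$ is unique, and there are $\phi\in L^1(\mu)$ and $\psi\in L^1(\rho)$, unique up to opposite constants, such that \cite{Nutz}
\begin{equation}\label{eq:gibbs}
\pi_{\mu,\rho}=e^{(x\cdot y-\phi(x)-\psi(y))/\eps}\mu\otimes\rho,\qquad
\OT_\eps(\mu,\rho)=\frac{M(\mu)+M(\rho)}2-\int\phi\dd\mu-\int\psi\dd\rho.
\end{equation}
The usual Schr\"odinger potential is $|x|^2/2-\phi$. We extend $\phi=\phi_{\mu,\rho}$, the conditional laws and the barycentric map to all $x$ by
\[
\phi(x)=\eps\log\int e^{(x\cdot y-\psi(y))/\eps}\dd\rho(y),\quad
Q^{\mu,\rho}_x=e^{(x\cdot y-\phi(x)-\psi(y))/\eps}\rho,\quad
T_{\mu,\rho}(x)=\int y\dd Q^{\mu,\rho}_x.
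\]
When $\rho=\mu$ we take $\psi=\phi$ and call this function $\phi_\mu$.

For nonnegative measures, put $[m,m']=\iint e^{x\cdot y/\eps}\dd m\dd m'$. If $p_s$ is the density of $\mathcal N(0,s\mathrm I)$, then
\begin{equation}\label{eq:heat}
e^{-|x-y|^2/2s}=(2\pi s)^{d/2}\int p_{s/2}(x-u)\,p_{s/2}(y-u)\dd u .
\end{equation}
Hence $[\cdot,\cdot]$ is an $L^2$ inner product and satisfies the Cauchy--Schwarz inequality. The measure $a_\mu=e^{-\phi_\mu/\eps}\mu$ satisfies $[a_\mu,a_\mu]=1$ and $[a_\mu,\delta_x]=e^{\phi_\mu(x)/\eps}$.

The next lemma is in the spirit of \cite{MNW}, but it requires only a second moment of $\mu$.

\begin{lemma}\label{lem:pot}
Let $\rho\in\{\mu,\nu\}$, and suppose that $M(\mu)$, $\eps$ and $1/\eps$ are at most $\bar M$. The following holds with constants depending only on $d,\nu,\bar M$, and on $R$ when indicated.
\begin{enumerate}
\item After fixing the additive constant, $|\phi_{\mu,\rho}(x)|\le C(1+|x|^2)$. Moreover $T_{\mu,\rho}=\nabla\phi_{\mu,\rho}$ satisfies $|T_{\mu,\rho}(x)|\le C(1+|x|)$ and $\nabla T_{\mu,\rho}(x)=\Cov(Q_x^{\mu,\rho})/\eps$.
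\item The function $\ell_{\mu,\rho}(z)=\int e^{z\cdot y/\eps}\dd Q_0^{\mu,\rho}(y)$ is entire, and $|\ell_{\mu,\rho}(z)|\le C_R$ for $|z|\le R$. There is $r_R\in(0,1]$ such that $|\ell_{\mu,\rho}|\ge1/C_R$ on
\[
\Omega_R=\{z:\ |\mathrm{Re}\,z|<R,\ |\mathrm{Im}\,z|<r_R\}.
\]
Thus $T_{\mu,\rho}=\eps\nabla\ell_{\mu,\rho}/\ell_{\mu,\rho}$ is holomorphic and bounded by $C_R$ on $\Omega_R$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $\rho=\nu$, normalize by $\int\phi\dd\mu=0$. Jensen's inequality in $e^{\psi(y)/\eps}=\int e^{(x\cdot y-\phi(x))/\eps}\dd\mu(x)$ gives $\psi(y)\ge y\cdot m_\mu$. Hence $\phi(x)\le\eps\log\int e^{(x-m_\mu)\cdot y/\eps}\dd\nu\le C(1+|x|^2)$. If $\rho=\mu$, Cauchy--Schwarz applied to $[a_\mu,\delta_x]$ gives $\phi_\mu(x)\le|x|^2/2$.

In both cases $\int\psi\dd\rho\le C$ by \eqref{eq:gibbs}, and Jensen's inequality gives $\phi(x)\ge x\cdot m_\rho-\int\psi\dd\rho$. The derivatives of $\phi$ are those of a log-Laplace transform, and a convex function of quadratic growth has a gradient of linear growth. This proves (a). For (b), use $\ell=e^{(\phi-\phi(0))/\eps}$ on $\R^d$, the bound $|\ell(z)|\le\ell(\mathrm{Re}\,z)$, and Cauchy's estimates.
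\end{proof}

\subsection{Preliminary bounds on the costs}

\begin{lemma}\label{lem:self}
Let $M(\mu)\le\bar M$ and $j(\eps)=d+\frac d2\log(1+\frac{\bar M}{d\eps})$. Then
\begin{enumerate}
\item $\int|x-T_{\mu,\mu}|^2\dd\mu+\int\Tr\Cov(Q^{\mu,\mu}_x)\dd\mu=\int|x-y|^2\dd\pi_{\mu,\mu}\le d\eps$;
\item $\OT_\eps(\mu,\mu)\le\eps j(\eps)$;
\item $W_2(\mu,\nu)\le\sqrt{2\OT_\eps(\mu,\nu)}\le W_2(\mu,\nu)+\sqrt{2\OT_\eps(\nu,\nu)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) This is proved in \cite{Feng} for compact supports. In general, write $\pi_{\mu,\mu}=e^{-|x-y|^2/2\eps}\,\tilde a\otimes\tilde a$ with $\tilde a=e^{|x|^2/2\eps}a_\mu$. For $s>\eps$, \eqref{eq:heat} and Young's convolution inequality give
\[
\int e^{\frac{s-\eps}{2s\eps}|x-y|^2}\dd\pi_{\mu,\mu}=(2\pi s)^{d/2}\|p_{s/2}*\tilde a\|_{L^2}^2\le(2\pi s)^{d/2}\|p_{\eps/2}*\tilde a\|_{L^2}^2=(s/\eps)^{d/2}.
\]
Apply Jensen's inequality and let $s\downarrow\eps$.

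(b) Let $X\sim\mu$ and $U=X+\sqrt\eps N$, with $N$ an independent standard Gaussian. Let $X'$ be a conditionally independent copy of $X$ given $U$. Then $\frac12\E|X-X'|^2=\E|X-\E[X|U]|^2\le d\eps$. The mutual information of $X$ and $X'$ is at most that of $X$ and $U$, hence at most $\frac d2\log(1+\frac{\bar M}{d\eps})$.

(c) The first inequality is clear. For the second, as in \cite{EN}, glue an optimal coupling $(X,Y')$ of $\mu$ and $\nu$ to $(Y',Y)\sim\pi_{\nu,\nu}$, and use the triangle and data processing inequalities.
\end{proof}

The next bounds refine the positivity argument of \cite{Feydy} and the convexity inequality of \cite{Janati}.

\begin{lemma}\label{lem:S}
For $\mu\in\mP_2(\R^d)$,
\[
\eps\int\KL(Q^{\mu,\nu}_x|Q^{\nu,\nu}_x)\dd\mu+\eps\big(1-[a_\mu,a_\nu]\big)\le S_\eps(\mu,\nu)\le\int(\phi_\mu-\phi_{\mu,\nu})\dd(\mu-\nu).
\]
In particular $S_\eps(\mu,\nu)\ge0$, with equality only if $\mu=\nu$.
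\end{lemma}

\begin{proof}
Let $\phi,\psi$ be the potentials of $(\mu,\nu)$. By \eqref{eq:gibbs}, $S_\eps(\mu,\nu)=\int(\phi_\mu-\phi)\dd\mu+\int(\phi_\nu-\psi)\dd\nu$. Integrate the identity
\[
\eps\log\frac{\mathrm dQ_x^{\mu,\nu}}{\mathrm dQ_x^{\nu,\nu}}(y)=\phi_\nu(x)+\phi_\nu(y)-\phi(x)-\psi(y)
\]
against $\pi_{\mu,\nu}$ and against $\pi_{\nu,\nu}$. This gives
\[
S_\eps(\mu,\nu)=\eps\int\KL(Q^{\mu,\nu}_x|Q^{\nu,\nu}_x)\dd\mu+\int(\phi_\mu-\phi_\nu)\dd\mu,\qquad\int(\phi+\psi)\dd\nu\ge2\int\phi_\nu\dd\nu.
\]
Since $u\ge1-e^{-u}$, we have $\int(\phi_\mu-\phi_\nu)\dd\mu\ge\eps(1-[a_\mu,a_\nu])\ge0$. This proves the lower bound. Symmetrically $\int(\phi_\nu-\phi_\mu)\dd\nu\ge0$, so $\int(\phi_\nu-\psi)\dd\nu\le\int(\phi-\phi_\mu)\dd\nu$, which is the upper bound. Finally, $[a_\mu,a_\nu]=1$ forces $a_\mu$ and $a_\nu$ to have the same Laplace transform, and then $\mu=\nu$.
\end{proof}

\section{Well-posedness of the flow}\label{sec:wp}

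Write $I_{\mu,\rho}=\KL(\pi_{\mu,\rho}|\mu\otimes\rho)$.

\begin{theorem}\label{thm:wp}
For every $\mu_0\in\mP_2(\R^d)$ and every schedule, \eqref{eq:flow} has a unique solution. It is given by $\mu_t=(X_t)_\#\mu_0$, where the flow maps $X_t$ of $v_t$ are real-analytic diffeomorphisms of $\R^d$. Moreover
\begin{align}
\ddt\frac{\OT_{\eps_t}(\mu_t,\nu)}{\eps_t}&=\frac1{\eps_t}\int(x-T_{\mu_t,\nu})\cdot v_t\dd\mu_t-\frac{\dot\eps_t}{2\eps_t^2}\Gamma_t,\label{eq:dOT}\\
\dot S_t&=-D_t^2+\dot\eps_t\big(I_{\mu_t,\nu}-\tfrac12I_{\mu_t,\mu_t}-\tfrac12I_{\nu,\nu}\big),\label{eq:dS}\\
M(\mu_t)&\le\max\{M(\mu_0),\,M(\nu)+d\eps_0\}.\label{eq:mom}
\end{align}
\end{theorem}

We lift the equation to $\HH=L^2([0,1];\R^d)$. For $Z,Y\in\HH$ with laws $\mu,\rho$, let $\gamma=\gamma(Z,Y,\eps)$ be the probability measure on $[0,1]^2$ with density $\frac{\mathrm d\pi_{\mu,\rho}}{\mathrm d(\mu\otimes\rho)}(Z(s),Y(s'))$. Its marginals are uniform. Let $\gamma_s$ be its conditional law given $s$, and set
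\[
\sT_\eps(Z,Y)(s)=\int Y\dd\gamma_s=T_{\mu,\rho}(Z(s)),\qquad (Z\otimes Y)(s,s')=Z(s)\cdot Y(s').
\]
The logarithm of the density of $\gamma$ differs from $Z\otimes Y/\eps$ by integrable functions of one variable. For two triples we therefore have
\begin{equation}\label{eq:sym}
\KL(\gamma|\gamma')+\KL(\gamma'|\gamma)=\int\Big(\frac{Z\otimes Y}\eps-\frac{Z'\otimes Y'}{\eps'}\Big)\dd(\gamma-\gamma').
\end{equation}

\begin{lemma}\label{lem:lift}
\begin{enumerate}
\item The map $(Z,Y,\eps)\mapsto\sT_\eps(Z,Y)\in\HH$ and the cost $\OT_\eps(\mu,\rho)$ are continuous.
\item Along a $C^1$ curve $(Z_t,Y_t,\eps_t)$, the derivative of $\OT_{\eps_t}/\eps_t$ is $\int\dot c_t\dd\gamma(Z_t,Y_t,\eps_t)$, where $c_t(s,s')=|Z_t(s)-Y_t(s')|^2/2\eps_t$.
\item For $\rho\in\{\mu,\nu\}$, the function $\ell_{\mu,\rho}$ depends continuously on $(\mu,\eps)$, for $W_2$ and locally uniform convergence.
\end{enumerate}
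\end{lemma}

\begin{proof}
By \eqref{eq:sym}, Cauchy--Schwarz and Pinsker's inequality, $\gamma$ is continuous in total variation. Approximating $Y$ by a bounded function gives the continuity of $\sT$.

By data processing, $\OT_\eps/\eps$ is the minimum of $\int c\dd\gamma+\KL(\gamma|\mathrm{Leb})$ over couplings with uniform marginals, and $\gamma(Z,Y,\eps)$ attains it. So the increment of $\OT_\eps/\eps$ between two triples lies between $\int(c'-c)\dd\gamma'$ and $\int(c'-c)\dd\gamma$. This gives the continuity of the cost. It also gives (b): the difference quotients of $c_t$ converge in $L^1(\gamma)$ uniformly over couplings, and $|\dot c_t|$ is bounded by a sum of integrable functions of one variable.

For (c), realize a convergent sequence $\mu_n\to\mu$ by $Z_n\to Z$ in $\HH$. Along a subsequence, for almost every $s$, we have $x_n:=Z_n(s)\to x:=Z(s)$ and $\gamma_{n,s}\to\gamma_s$ in total variation. Hence $Q_{x_n}^{\mu_n,\rho_n}\to Q_x^{\mu,\rho}$ weakly. Their Laplace transforms $\ell_n(x_n+\cdot)/\ell_n(x_n)$ are locally uniformly bounded by Lemma \ref{lem:pot}, so they converge locally uniformly. Since $\ell_n(0)=1$, we obtain $\ell_n\to\ell$.
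\end{proof}

The second ingredient is a one-sided estimate of Yudovich type \cite{Yud}. Fix $Y\in\HH$ with law $\nu$, and put $V_\eps(Z)=\sT_\eps(Z,Y)-\sT_\eps(Z,Z)$ and $\omega(u)=u\log(e+u^{-1/2})$.

\begin{lemma}\label{lem:osgood}
There is $C=C(\nu)$ such that $\langle V_\eps(Z)-V_\eps(Z'),Z-Z'\rangle\le C(1+1/\eps)\,\omega(\|Z-Z'\|^2)$.
\end{lemma}

\begin{proof}
Let $\Delta=Z-Z'$. First apply \eqref{eq:sym} to $(Z,Z)$ and $(Z',Z')$. Both plans are symmetric, so
\[
0\le2\langle\sT_\eps(Z,Z)-\sT_\eps(Z',Z'),\Delta\rangle-\int\Delta\otimes\Delta\dd(\gamma+\gamma').
\]
Thus $\langle\sT_\eps(Z,Z)-\sT_\eps(Z',Z'),\Delta\rangle\ge-\|\Delta\|^2$.

Next apply \eqref{eq:sym} to $(Z,Y)$ and $(Z',Y)$. It shows that
\[
\Theta:=\langle\sT_\eps(Z,Y)-\sT_\eps(Z',Y),\Delta\rangle=\int\Delta\otimes Y\dd(\gamma-\gamma')\ge\eps\,\KL(\gamma|\gamma').
\]
Split the integral according to whether $|Y|\le R$. Pinsker's inequality for the conditional laws and the sub-Gaussian tail give
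\[
\Theta\le R\|\Delta\|\sqrt{2\Theta/\eps}+C\|\Delta\|e^{-R^2/C},\qquad\text{so}\qquad\Theta\le2R^2\|\Delta\|^2/\eps+2C\|\Delta\|e^{-R^2/C}.
\]
Choose $R^2=C\log(e+1/\|\Delta\|)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:wp}]
Fix $Z_0$ with law $\mu_0$ and consider $\dot Z_t=V_{\eps_t}(Z_t)$. The right-hand side is continuous and $\|V_\eps(Z)\|\le\|Y\|+\|Z\|$. The polygons defined by $\dot Z^n_t=V_{\eps_t}(Z^n_{\lfloor nt\rfloor/n})$ are therefore uniformly bounded and Lipschitz on bounded intervals. By Lemma \ref{lem:osgood}, $u=\|Z^n-Z^k\|^2$ satisfies $\dot u\le C\omega(u)+o(1)$ as $n,k\to\infty$. Since $\int_0^1\mathrm du/\omega(u)=\infty$, the polygons form a Cauchy sequence. Their limit is a $C^1$ solution, it is unique by the same inequality, and its law solves \eqref{eq:flow}.

Conversely, consider any solution of \eqref{eq:flow}. By Lemmas \ref{lem:pot} and \ref{lem:lift}, its velocity is continuous in $(t,x)$. Locally uniformly in time, it has linear growth and is holomorphic and bounded on each $\Omega_R$. It thus generates a flow of analytic diffeomorphisms, and $\mu_t=(X_t)_\#\mu_0$ by \cite[Proposition 8.1.8]{AGS}. Then $X_t\circ Z_0$ solves the lifted equation, which proves uniqueness.

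Lemma \ref{lem:lift}(b) gives \eqref{eq:dOT} and its analogues for the two self-costs. Together with \linebreak $\OT_\eps(\mu,\rho)=\frac12\int|x-y|^2\dd\pi_{\mu,\rho}+\eps I_{\mu,\rho}$, they give \eqref{eq:dS}. Finally, by Lemma \ref{lem:self}(a),
\[
\ddt M(\mu_t)=2\int x\cdot y\dd(\pi_{\mu_t,\nu}-\pi_{\mu_t,\mu_t})\le M(\nu)-M(\mu_t)+d\eps_t,
\]
and \eqref{eq:mom} follows.
\end{proof}

\section{Global convergence with a vanishing regularization}\label{sec:anneal}

Both results of this section use the fact that the flow expands volume where the plan toward $\nu$ is far from deterministic. By Liouville's formula and Lemma \ref{lem:pot},
\begin{equation}\label{eq:jac}
\ddt\log\det\nabla X_t(x)=\frac1{\eps_t}\Big(\Tr\Cov Q^{\mu_t,\nu}_{X_t(x)}-\Tr\Cov Q^{\mu_t,\mu_t}_{X_t(x)}\Big).
\end{equation}
We set $\Sigma_t=\int\Tr\Cov Q_x^{\mu_t,\nu}\dd\mu_t$, so that
\begin{equation}\label{eq:pyth}
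\Gamma_t=\|x-T_{\mu_t,\nu}\|^2_{L^2(\mu_t)}+\Sigma_t .
\end{equation}

\subsection{General schedules}

\begin{theorem}\label{thm:conv}
If $\mu_0\in\mP_2(\R^d)$ has a density and $\eps_t\to0$, then $W_2(\mu_t,\nu)\to0$.
\end{theorem}

\begin{proof}
Let $\bar M$ be the right-hand side of \eqref{eq:mom}, and let $J(\eps)=\int_0^\eps j$. Then $\eps j(\eps)\le J(\eps)$, and $J(\eps)\to0$ as $\eps\to0$. Put $E_t=S_t+J(\eps_t)$. By Lemma \ref{lem:self}(b), both self-informations in \eqref{eq:dS} are at most $j(\eps_t)$. With Lemma \ref{lem:self}(c), this gives
\[
\dot E_t\le-D_t^2,\qquad\tfrac12W_t^2\le E_t\le\Gamma_t+3J(\eps_t).
\]
So $\int_0^\infty D_t^2\dd t<\infty$, and it suffices to prove that $\liminf\Gamma_t=0$. By \eqref{eq:pyth} and Lemma \ref{lem:self}(a), $\Gamma_t\le2D_t^2+2d\eps_t+\Sigma_t$. It is therefore enough to show that the time average of $\Sigma_t$ tends to zero.

Let $\varrho_0$ be the density of $\mu_0$ and $G_n=\{0<\varrho_0\le n\}$. The function $u=p_1(X_t)\det\nabla X_t/\varrho_0$ satisfies $\int_{G_n}u\dd\mu_0\le1$. Since $\log u\le u$,
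\[
\int_{G_n}\log\det\nabla X_t\dd\mu_0\le c_n:=1+\log n+\tfrac d2\log2\pi+\tfrac12\bar M .
\]
Let $\Sigma_t^n=\int_{G_n}\Tr\Cov Q^{\mu_t,\nu}_{X_t(x)}\dd\mu_0(x)$. By \eqref{eq:jac} and Lemma \ref{lem:self}(a),
\[
\int_0^t\frac{\Sigma_s^n}{\eps_s}\dd s\le c_n+d\,t .
\]
As $\eps_s\to0$, the time average of $\Sigma^n_s$ tends to zero for each $n$. The difference $\Sigma_t-\Sigma^n_t$ is at most the integral of $|y|^2$ against a submeasure of $\nu$ of mass $1-\mu_0(G_n)$. It tends to zero as $n\to\infty$, uniformly in $t$, which concludes the proof.
\end{proof}

\subsection{Exponential convergence}

For a source of finite entropy, define $A_0\ge0$ by
\[
A_0^2=2\OT_{\eps_0}(\mu_0,\nu)+2\eps_0H(\mu_0)+d\eps_0\log(2\pi\eps_0).
\]
The proof below shows that the right-hand side is nonnegative. By Lemma \ref{lem:self}, $A_0\to W_2(\mu_0,\nu)$ as $\eps_0\to0$.

\begin{theorem}\label{thm:exp}
Let $\mu_0\in\mP_2(\R^d)$ have finite entropy.
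\begin{enumerate}
\item For every schedule with $\dot\eps_t\ge-2\eps_t$,
\[
W_2(\mu_t,\nu)\le\sqrt{\eps_t/\eps_0}\,\big(A_0+(3+2t)\sqrt{d\eps_0}\big).
\]
\item If $\eps_t=\eps_0e^{-2t}$, there is a map $X_\infty$ with $(X_\infty)_\#\mu_0=\nu$ and
\[
\|X_t-X_\infty\|_{L^2(\mu_0)}\le e^{-t}\big(A_0+(6+2t)\sqrt{d\eps_0}\big)\qquad(t\ge0).
\]
As $\eps_0\to0$, $X_\infty$ converges in $L^2(\mu_0)$ to the Brenier map from $\mu_0$ to $\nu$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\mathsf R_\eps=p_\eps(x-y)\,\mathrm dx\,\nu(\mathrm dy)$. For every $\pi\in\Pi(\mu,\nu)$,
\[
\KL(\pi|\mathsf R_\eps)=\frac1{2\eps}\int|x-y|^2\dd\pi+\KL(\pi|\mu\otimes\nu)+H(\mu)+\frac d2\log(2\pi\eps).
\]
Our Lyapunov function is the value of the corresponding Schr\"odinger problem \cite{Leonard}:
\[
K_t=\KL(\pi_{\mu_t,\nu}|\mathsf R_{\eps_t})=\frac{\OT_{\eps_t}(\mu_t,\nu)}{\eps_t}+H(\mu_t)+\frac d2\log(2\pi\eps_t).
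\]
In particular $A_0^2=2\eps_0K_0$. Put $r_t=\sqrt{\Gamma_t/\eps_t}$. Under $\mathsf R_\eps$, the variable $(x-y)/\sqrt\eps$ is a standard Gaussian $\mathsf g$. Data processing and Talagrand's inequality $W_2^2(\cdot,\mathsf g)\le2\KL(\cdot|\mathsf g)$ \cite{Tal} give
\begin{equation}\label{eq:tal}
r_t\le\sqrt d+\sqrt{2K_t}.
\end{equation}

We now differentiate $K_t$. We have $H(\mu_t)=H(\mu_0)-\int\log\det\nabla X_t\dd\mu_0$. Both traces in \eqref{eq:jac} have bounded integrals against $\mu_0$. So $H(\mu_t)$ is locally Lipschitz in $t$, and by Lemma \ref{lem:self}(a) its derivative is at most $d-\Sigma_t/\eps_t$. Writing $v_t=-(x-T_{\mu_t,\nu})+(x-T_{\mu_t,\mu_t})$, the same lemma gives
\[
\int(x-T_{\mu_t,\nu})\cdot v_t\dd\mu_t\le-\|x-T_{\mu_t,\nu}\|^2_{L^2(\mu_t)}+\sqrt{d\eps_t\Gamma_t}.
\]
Let $\lambda_t=-\dot\eps_t/\eps_t\in[0,2]$. Insert these two bounds and \eqref{eq:dOT} in the definition of $K_t$. By \eqref{eq:pyth} the two negative terms add up to $-r_t^2$, and we obtain
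\[
\dot K_t\le\Big(1-\frac{\lambda_t}2\Big)(d-r_t^2)+\sqrt d\,r_t\le2d+\sqrt{2dK_t}.
\]
The last step uses \eqref{eq:tal}. Hence $w_t=\sqrt{2K_t+4d}$ satisfies $w_t\dot w_t\le\sqrt{2d}\,w_t$. It follows that $\sqrt{2K_t}\le\sqrt{2K_0}+2\sqrt d+\sqrt{2d}\,t$, and by \eqref{eq:tal},
\[
W_t\le\sqrt{\Gamma_t}\le\sqrt{\eps_t}\big(\sqrt{2K_0}+(3+2t)\sqrt d\big).
\]
This is (a).

For (b), we have $D_t\le\sqrt{\Gamma_t}+\sqrt{d\eps_t}\le e^{-t}(A_0+(4+2t)\sqrt{d\eps_0})$. Integrating from $t$ to $\infty$ gives the existence of $X_\infty$ and the estimate, and (a) gives $(X_\infty)_\#\mu_0=\nu$. At $t=0$ the estimate reads $\|X_\infty-\mathrm{Id}\|_{L^2(\mu_0)}\le A_0+6\sqrt{d\eps_0}$. As $\eps_0\to0$, the couplings $(\mathrm{Id},X_\infty)_\#\mu_0$ are therefore asymptotically optimal, and they converge weakly to the unique optimal plan. So $X_\infty$ converges weakly in $L^2(\mu_0)$ to the Brenier map. The norms are equal, so the convergence is strong.
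\end{proof}

\begin{remark}[Optimality of the exponent]
For every schedule, $\ddt m_{\mu_t}=m_\nu-m_{\mu_t}$. Thus $W_2(\mu_t,\nu)\ge e^{-t}|m_{\mu_0}-m_\nu|$, and no schedule improves the exponent in Theorem \ref{thm:main}(b).
\end{remark}

\begin{remark}[Gaussian source]
Let $\mu_0=\mathcal N(0,\mathrm I)$ and $\eps_0\le1$. Take an optimal coupling $(X',Y)$ of $\mu_0$ and $\nu$, and set $X=\sqrt{1-\eps_0}\,X'+\sqrt{\eps_0}\,N$ with $N$ an independent standard Gaussian. Using the law of $(X,Y)$ as a competitor gives $A_0^2\le\E|\sqrt{1-\eps_0}\,X'-Y|^2$, so $A_0\le W_2(\mu_0,\nu)+\sqrt{d\eps_0}$. For $\eps_t=\eps_0e^{-2t}$ and every sub-Gaussian target,
\[
W_2(\mu_t,\nu)\le e^{-t}\big(W_2(\mu_0,\nu)+(4+2t)\sqrt{d\eps_0}\big),\quad\|X_\infty-\mathrm{Id}\|_{L^2(\mu_0)}\le W_2(\mu_0,\nu)+7\sqrt{d\eps_0}.
\]
The optimality of the flow map was observed for commuting Gaussians in \cite[\S4.2]{HL}. With annealing it holds for all these targets, up to an error $7\sqrt{d\eps_0}$.
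\end{remark}

\section{Rigidity and lower bounds at fixed regularization}\label{sec:rigid}

In this section the schedule is constant, so $\dot S_t=-D_t^2$.

\subsection{Main results}

\begin{definition}
We say that $\nu$ is an \emph{analytic image} of $\mu_0$ if there are an open set $U\subset\R^d$ with $\mu_0(U)=1$ and a real-analytic diffeomorphism $\Psi$ from $U$ onto $\R^d$ such that $\Psi_\#\mu_0=\nu$.
\end{definition}

\begin{theorem}\label{thm:rigid}
Let $\mu_0\in\mP_2(\R^d)$. Each of the following conditions implies that $\nu$ is an analytic image of $\mu_0$.
\begin{enumerate}
\item $\int_0^\infty\sqrt{S_t}\dd t<\infty$.
\item $\nu$ has a nonzero absolutely continuous part, and $S_t=O(t^{-1-\delta})$ for some $\delta>0$.
\item $\nu$ has compact support and a nonzero absolutely continuous part, and $W_t=O(t^{-\delta})$ for some $\delta>0$.
\end{enumerate}
\end{theorem}

This is an analogue of Bernstein's inverse theorems in approximation theory, where a rate of approximation implies regularity. It has the following consequences.

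\begin{corollary}\label{cor:slow}
Let $\mu_0\in\mP_2(\R^d)$ have a density, and let $\delta>0$.
\begin{enumerate}
\item If $\nu$ has no density, then $\int_0^\infty\sqrt{S_t}\dd t=\infty$.
\item Suppose that $\nu(\mathcal Z)>0$ for a compact set $\mathcal Z$ whose $r$-neighborhood has volume $O(r^\beta)$ as $r\to0$, for some $\beta>0$. Then $\limsup t^2S_t>0$.
\item If $\mu_0$ is Gaussian and $\nu$ has compact support and a nonzero absolutely continuous part, then $\limsup t^{1+\delta}S_t=\limsup t^\delta W_t=\infty$.
\item Suppose that $\nu$ is a nondegenerate Gaussian, and that $\mu_0$ is not Gaussian but agrees with a nondegenerate Gaussian outside a compact set. Then $\limsup t^{1+\delta}S_t=\infty$.
\end{enumerate}
\end{corollary}

Item (d) shows that the exponential rate of \cite{HL} is destroyed by arbitrarily small, smooth, compactly supported perturbations of the source.

\begin{remark}[Sharpness of the exponent $2$]
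Take a nondegenerate Gaussian source and a singular Gaussian target with commuting covariances. By \cite[\S4.2]{HL}, the collapsing eigenvalues $\lambda$ are $O(1/t)$, and the others converge exponentially, as do the means. The divergence is a sum over eigendirections, and
\[
S_\eps(\mathcal N(0,\lambda),\delta_0)=\tfrac12\max_{|u|<1}\big(\lambda u+\tfrac\eps2\log(1-u^2)\big)\le\lambda^2/4\eps.
\]
So $S_t=O(t^{-2})$, which matches Corollary \ref{cor:slow}(b).
\end{remark}

\subsection{Analytic estimates on the velocity}

Dilating space by $\eps^{-1/2}$, we assume from now on that $\eps=1$. In this subsection $\mu$ is any measure with $M(\mu)\le\bar M$, and constants may depend on $d,\nu,\bar M$. By \eqref{eq:mom}, the estimates hold uniformly along the flow. We write $v,S,W,D$ for the quantities attached to $\mu$. Both $W$ and $D$ are bounded. Set
\[
\ell_0=\ell_{\nu,\nu},\quad\ell_1=\ell_{\mu,\nu},\quad\ell_2=\ell_{\mu,\mu},\quad F=\ell_2-\ell_1,\quad h=\log\frac{\ell_2}{\ell_1},\quad\eta_R=\sup_{|z|\le R}|F(z)|.
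\]
Then $v=-\nabla h$ and $F(0)=h(0)=0$. Differentiating $F$ and using Lemma \ref{lem:pot} gives
\begin{equation}\label{eq:gradF}
\nabla F=-\ell_2v+F\,T_{\mu,\nu},\qquad\sup_{\Omega_R}|v|\le C_R\,\eta_{R+2}.
\end{equation}

We use the Fock norm $\|G\|_\mF^2=\sum_\alpha\alpha!\,c_\alpha^2$ of a power series $G=\sum c_\alpha z^\alpha$ with real coefficients. We write $G_n$ for its homogeneous part of degree $n$. Cauchy--Schwarz gives $|G(z)|\le\|G\|_\mF\,e^{|z|^2/2}$. If $L_m(z)=\int e^{z\cdot y}\dd m(y)$ and $P$ is a homogeneous polynomial of degree $n$, then
\begin{equation}\label{eq:fock}
\langle P,L_m\rangle_\mF=\int P\dd m,\quad\|(L_m)_n\|_\mF^2=\frac1{n!}\iint(x\cdot y)^n\dd m\dd m,\quad\|z_iP\|_\mF\le\sqrt{n+1}\,\|P\|_\mF.
\end{equation}
For nonnegative measures, Cauchy--Schwarz applied to $m'$ and to its reflection gives
\begin{equation}\label{eq:fubini}
\iint e^{|x\cdot y|}\dd m\dd m'\le2[m,m]^{1/2}[m',m']^{1/2}.
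\end{equation}
When this is finite, Fubini's theorem shows that $\langle L_m,L_{m'}\rangle_\mF=[m,m']$.

\begin{lemma}\label{lem:sqrt}
For every $R$, $\eta_R\le C_R\sqrt S$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:S}, $\|L_{a_\mu}-L_{a_\nu}\|_\mF^2=2-2[a_\mu,a_\nu]\le2S$. Since $L_{a_\mu}=e^{\phi_\mu}$ on $\R^d$,
\begin{equation}\label{eq:ab}
|L_{a_\mu}(z)-L_{a_\nu}(z)|\le\sqrt{2S}\,e^{|z|^2/2}.
\end{equation}
Dividing by the values at $0$, which are bounded below, we get $|\ell_2-\ell_0|\le C_R\sqrt S$ for $|z|\le R$.

A fixed ball carries half the mass of $\mu$. By Lemma \ref{lem:S} it contains a point $x_0$ with
\begin{equation}\label{eq:x0}
\KL(Q|Q')\le2S,\qquad\text{where }Q=Q_{x_0}^{\mu,\nu},\quad Q'=Q_{x_0}^{\nu,\nu}.
\end{equation}
The squared Hellinger distance is at most the relative entropy, so for $|z|\le R$,
\[
\Big|\frac{\ell_1(x_0+z)}{\ell_1(x_0)}-\frac{\ell_0(x_0+z)}{\ell_0(x_0)}\Big|=\Big|\int e^{z\cdot y}\dd(Q-Q')\Big|\le\Big(4S\int|e^{z\cdot y}|^2\dd(Q+Q')\Big)^{1/2}\le C_R\sqrt S.
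\]
Taking $z=-x_0$ compares the two denominators. Hence $|\ell_1-\ell_0|\le C_R\sqrt S$ for $|z|\le R$.
\end{proof}

When the target has an absolutely continuous part, the dissipation gives a better bound. We use the inequality of Brudnyi and Ganzburg \cite{BG}: if $\mathcal V\subset\R^d$ is a convex body, $G\subset\mathcal V$ has positive Lebesgue measure and $P$ is a real polynomial of degree $n$, then
\begin{equation}\label{eq:remez}
\sup_{\mathcal V}|P|\le\big(4d\,|\mathcal V|/|G|\big)^n\sup_G|P|.
\end{equation}

\begin{lemma}\label{lem:remez}
Suppose that $\nu$ has a nonzero absolutely continuous part. For all $R,k>0$ and $\theta\in(0,1)$, there is $C$ such that $\eta_R\le C(D^\theta+W^k)$.
\end{lemma}

\begin{proof}
Choose $R_0$ and a subset of $B_{R_0}$ of positive Lebesgue measure on which $\nu$ dominates a positive multiple of Lebesgue measure. We may assume $R\ge R_0+2$. By Markov's inequality, a polynomial $P$ is bounded by $C\int_{B_{R_0}}|P|\dd\nu$ on half of this set. Apply \eqref{eq:remez} on a cube, and then Bernstein's growth bound in each variable to pass to the complex ball. This gives $\Lambda\ge2$ such that
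\[
\sup_{|z|\le R}|P|\le\Lambda^n\int_{B_{R_0}}|P|\dd\nu\qquad\text{whenever }\deg P<n.
\]
Let $G$ be entire, real on $\R^d$, and bounded by $C_{R'}$ on $\{|z|\le R'\}$ for every $R'$. Fix $q\ge1$ and take $R'=R\Lambda^{q+1}$. The Taylor polynomial of degree less than $n$ approximates $G$ on $\{|z|\le R\}$ within $2C_{R'}\Lambda^{-(q+1)n}$. Hence $\sup_{|z|\le R}|G|\le\Lambda^n\int_{B_{R_0}}|G|\dd\nu+C\Lambda^{-qn}$ for all $n\ge1$. Optimizing in $n$ gives, with $\vartheta=q/(q+1)$,
\begin{equation}\label{eq:prop}
\sup_{|z|\le R}|G|\le C\Big(\int_{B_{R_0}}|G|\dd\nu\Big)^\vartheta.
\end{equation}

Apply this to the components of $G=\ell_1\ell_2v=\ell_2\nabla\ell_1-\ell_1\nabla\ell_2$, and let $g=\sup_{|z|\le R}|G|$. Take a smooth cutoff $\chi$ equal to $1$ on $B_{R_0}$ and supported in $B_{R_0+1}$. The function $\chi|G|$ is $Cg$-Lipschitz, so
\[
\int\chi|G|\dd\nu\le\int\chi|G|\dd\mu+CgW\le C(D+gW).
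\]
Thus $g\le C(D+gW)^\vartheta$, and Young's inequality gives $g\le C(D^\vartheta+W^q)$. On $B_{R_0}$ we have $|\nabla h|\le Cg$, hence $|F|\le Cg$. Applying \eqref{eq:prop} to $F$ yields $\eta_R\le C(D^{\vartheta^2}+W^{q\vartheta})$. It remains to take $q$ large.
\end{proof}

The last estimate converts Wasserstein decay into decay of the divergence. The difficulty is the small mass of $\mu$ far from the target, where $h$ may be much larger than $\eta_R$. We control it with a virial identity.

\begin{lemma}\label{lem:virial}
If $\nu$ has compact support, there are $R$ and $C$ such that $S\le C\sqrt W\,(D+\eta_R)$.
\end{lemma}

\begin{proof}
Let $\nu$ be supported in $B_{R_0}$. Take a smooth cutoff $0\le\chi\le1$ equal to $1$ on $B_{R_0+1}$ and supported in $B_{R_0+2}$. Put $p=Q_0^{\mu,\mu}$ and $q=Q_0^{\mu,\nu}$, and decompose
\[
\sigma:=p-q=\sigma'+m,\qquad\sigma'=\chi p-q,\qquad m=(1-\chi)p\ge0.
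\]
Then $F=L_\sigma$. Also $\mu=\kappa\ell_2p$, where $\kappa=e^{2\phi_\mu(0)}$ is bounded above and below. We write $\eta=\eta_R$, with $R\ge R_0+4$ fixed in Step 2, and $w=W+\sqrt S$. Lemma \ref{lem:S} and the bound $|\nabla h|\le C(1+|x|)$ give $S\le CW$, so $w\le C\sqrt W$.

\emph{Step 1: the near part is small.} Let $q_0=Q_0^{\nu,\nu}$. We have $p=e^{-\phi_\mu(0)-\phi_\mu}\mu$ and $q_0=e^{-\phi_\nu(0)-\phi_\nu}\nu$, and \eqref{eq:ab} compares these two weights. The measures $q$ and $q_0$ are obtained from $Q$ and $Q'$ in \eqref{eq:x0} by the same bounded tilt, so they are $C\sqrt S$-close in total variation. Therefore
\begin{equation}\label{eq:near}
\Big|\int\varphi\dd\sigma'\Big|\le Cw\,\|\varphi\|_{C^1(B_{R_0+2})}.
\end{equation}

\emph{Step 2: the far part.} Let $b_n=\|F_n\|_\mF$ and $u_n=\|(L_m)_n\|_\mF$. We claim that for $i\in\{1,2\}$,
\begin{equation}\label{eq:far}
\int|x|^i|F|\dd m\le C\sum_n(n+1)^{i/2}b_n^2+Cw\eta.
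\end{equation}
Let $P$ be homogeneous of degree $n\ge1$. Applying \eqref{eq:fock} to the measure $\operatorname{sign}(P)\,m$ gives
\[
\int|P|\dd m\le\|P\|_\mF\Big(\frac1{n!}\iint|x\cdot y|^n\dd m\dd m\Big)^{1/2}\le\|P\|_\mF\,(u_{n-1}+u_n+u_{n+1}).
\]
Indeed, the quantity in large parentheses equals $u_n^2$ for even $n$. For odd $n$ it is at most $\sqrt2\,u_{n-1}u_{n+1}$, by Cauchy--Schwarz. Taking $P=x_l^iF_n$ and summing over $l$ and $n$,
\[
\int|x|^i|F|\dd m\le C\sum_n(n+1)^{i/2}\,b_n\,(u_{n+i-1}+u_{n+i}+u_{n+i+1}).
\]
Now $m=\sigma-\sigma'$. Applying \eqref{eq:near} to monomials gives $u_n\le b_n+C_1^{n+1}w/\sqrt{n!}$, with $C_1$ independent of $R$. Cauchy's estimates on the polydisc of radius $R/\sqrt d$ give
\begin{equation}\label{eq:cauchy}
b_n\le\sqrt{n!}\,(d/R)^n\,\eta.
\end{equation}
Fix $R\ge2dC_1$. The terms containing $w$ then sum to at most $Cw\eta$, and \eqref{eq:far} follows.

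\emph{Step 3: the virial identity.} By \eqref{eq:fock},
\[
\mathcal N:=\sum_nn\,b_n^2=\sum_nn\int F_n\dd\sigma=\int x\cdot\nabla F\dd\sigma.
\]
All terms converge absolutely, by \eqref{eq:fubini} applied to $|x|p$ and $|x|q$, because $[|x|p,|x|p]=\kappa^{-1}\int|x||y|\dd\pi_{\mu,\mu}<\infty$. The contribution of $\sigma'$ is at most $Cw\eta$, by \eqref{eq:near}. For the contribution of $m$, use \eqref{eq:gradF}, the bound $|T_{\mu,\nu}|\le R_0$, and $\int(1-\chi)|x|^2\dd\mu\le CW^2$:
\[
\int x\cdot\nabla F\dd m\le-\frac1\kappa\int(1-\chi)\,x\cdot v\dd\mu+R_0\int|x||F|\dd m\le CWD+C\sum_n\sqrt{n+1}\,b_n^2+Cw\eta.
\]
There is a fixed $n_1$ such that the terms with $n>n_1$ add up to at most $\mathcal N/2$. The remaining terms are at most $C\eta^2\le Cw\eta$, by \eqref{eq:cauchy} and Lemma \ref{lem:sqrt}. Hence $\mathcal N\le Cw(D+\eta)$.

\emph{Step 4: conclusion.} By Lemma \ref{lem:S},
\[
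S\le\int\chi h\dd(\mu-\nu)+\kappa\int\ell_2h\dd m.
\]
The first term is at most $CW\eta$, by \eqref{eq:gradF}. Where $h\ge0$, the inequality $s\log s\le(s-1)(1+\log s)$ with $s=\ell_2/\ell_1$ gives $\ell_2h\le(1+h)F$. On the support of $m$ we have $1+h\le C|x|^2$. Since $b_0=0$, \eqref{eq:far} bounds the second term by $C\mathcal N+Cw\eta$. Thus $S\le Cw(D+\eta)$.
\end{proof}

\subsection{From fast decay to an analytic limit}

We write $\eta_R(t)$ for the value of $\eta_R$ at $\mu_t$.

\begin{lemma}\label{lem:length}
If $S_t=O(t^{-1-\delta})$, then $\int_0^\infty D_t^\theta\dd t<\infty$ for all $\theta\in(\frac2{2+\delta},1]$. The maps $X_t$ converge in $L^2(\mu_0)$ to a map $X_\infty$ with $(X_\infty)_\#\mu_0=\nu$, and
\[
W_t\le\|X_t-X_\infty\|_{L^2(\mu_0)}=O(t^{-\delta/2}).
\]
\end{lemma}

\begin{proof}
We have $\int_t^{2t}D_s^2\dd s\le S_t$, so H\"older's inequality gives $\int_t^{2t}D_s^\theta\dd s=O(t^{1-\theta(1+\delta/2)})$. Sum over dyadic intervals. The case $\theta=1$ gives $X_\infty$ and the rate. By Lemma \ref{lem:lift}(a), the law of $X_\infty$ has zero divergence from $\nu$, so it equals $\nu$ by Lemma \ref{lem:S}.
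\end{proof}

\begin{lemma}\label{lem:limit}
If $\mu_t\to\nu$ weakly and $\int_0^\infty\eta_R(t)\dd t<\infty$ for every $R$, then $\nu$ is an analytic image of $\mu_0$.
\end{lemma}

\begin{proof}
By \eqref{eq:gradF} and Cauchy's estimates, $\sup_{\Omega_R}|v_t|$ and $\sup_{B_R}|\nabla v_t|$ are integrable in time for every $R$. Given $R$, put $r=r_{R+2}$ and choose $s_R$ such that $\int_{s_R}^\infty\sup_{\Omega_{R+2}}|v_t|\dd t<r/4$. Complex trajectories that start at time $s_R$ in $\{|\mathrm{Re}\,z|<R+1,\ |\mathrm{Im}\,z|<r/2\}$ move by less than $r/4$. They stay in $\Omega_{R+2}$ and converge uniformly, so the limit map $\Psi_R$ is holomorphic. On $B_{R+1}$ it is bi-Lipschitz by Gronwall's lemma. It is within $1/4$ of the identity, so its image contains $B_R$ by Brouwer's theorem.

Let $U=\bigcup_RX_{s_R}^{-1}(B_{R+1})$. This set is open, and $\mu_0(U)\ge\mu_{s_R}(B_{R+1})\to1$ by \eqref{eq:mom}. On $U$, the maps $X_t$ converge pointwise to a map $\Psi$, given locally by $\Psi_R\circ X_{s_R}$. It is an analytic local diffeomorphism onto $\R^d$. Any two trajectories starting in $U$ stay in a common ball, so their limits are distinct by Gronwall's lemma. Thus $\Psi$ is a diffeomorphism, and $\Psi_\#\mu_0=\lim\mu_t=\nu$.
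\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rigid}]
(a) Since $S_t$ is nonincreasing, $t\sqrt{S_t}\le\int_0^\infty\sqrt{S_s}\dd s$. Lemma \ref{lem:length} gives $\mu_t\to\nu$, and Lemma \ref{lem:sqrt} shows that $\eta_R$ is integrable. Lemma \ref{lem:limit} applies.

(b) Use Lemma \ref{lem:remez} with $\theta\in(\frac2{2+\delta},1)$ and $k>2/\delta$. By Lemma \ref{lem:length}, both $D_t^\theta$ and $W_t^k$ are integrable, and Lemma \ref{lem:limit} applies again.

(c) Let $\alpha=\delta/2$ and $\theta=2/(2+\alpha)$. Lemmas \ref{lem:virial} and \ref{lem:remez}, with $k=1/\delta$, give
\[
S_t\le Ct^{-\alpha}\big(D_t^\theta+t^{-1}\big)\qquad(t\ge1).
\]
Let $A>S_1$ be large. At any time $t\ge1$ where $S_t=At^{-1-\alpha}$, we get $D_t^\theta\ge(A/C-1)/t$. Therefore
\[
-\dot S_t=D_t^2\ge(A/C-1)^{2+\alpha}\,t^{-2-\alpha}>(1+\alpha)A\,t^{-2-\alpha}.
\]
So $S_t$ cannot reach the barrier $At^{-1-\alpha}$ from below, and (b) applies.
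\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:slow}]
An analytic image of a measure with a density has a density. An analytic image of a nondegenerate Gaussian has full support. With Theorem \ref{thm:rigid}, these two facts give (a) and (c).

For (d), suppose that $\nu$ is an analytic image of $\mu_0$. Then $\mu_0$ has an analytic density on the connected open set $U$. This density agrees with a Gaussian density on a nonempty open subset of $U$, hence on all of $U$. Since $\mu_0(U)=1$, the source is Gaussian, a contradiction.

For (b), suppose that $S_t=o(t^{-2})$. By Lemma \ref{lem:length}, $\|X_t-X_\infty\|_{L^2(\mu_0)}=O(t^{-1/2})$, and $\mu_0$-almost every trajectory has finite length. So there are $R$ and a set $G$ with $\mu_0(G)>0$ on which $X_\infty\in\mathcal Z$, the density of $\mu_0$ is at most $R$, and the trajectories stay in $B_R$. By \eqref{eq:gradF} and Lemma \ref{lem:sqrt}, $|\dive v_t|=o(1/t)$ on $B_R$. Hence $\det\nabla X_t\ge t^{-o(1)}$ uniformly on $G$.

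Let $G_t=\{x\in G:|X_t(x)-X_\infty(x)|\le t^{-1/4}\}$. Markov's inequality gives $\mu_0(G_t)\to\mu_0(G)$. On the other hand, $X_t(G_t)$ lies in the $t^{-1/4}$-neighborhood of $\mathcal Z$, so
\[
\mu_0(G_t)\le R\,t^{o(1)}\,|X_t(G_t)|\le t^{o(1)-\beta/4}\to0.
\]
This is a contradiction.
\end{proof}

\section{Conclusion and perspectives}

With a vanishing regularization, the Sinkhorn flow reaches every sub-Gaussian target from every density. A geometric schedule does so at the optimal exponential rate when the source has finite entropy, and the dimension or smoothness of the target plays no role in the bound. With a fixed regularization, fast convergence requires an analytic equivalence between source and target. This confirms the slowdown predicted in \cite{HL} for singular targets. It also shows that a full-dimensional target is not enough to restore fast convergence.

Our results have three limits. They do not characterize the pairs for which the flow converges at fixed $\eps$. The lower bounds hold along a sequence of times, and we do not identify the exact subpolynomial rate in Theorem \ref{thm:main}(d). Finally, everything concerns the continuous-time flow of measures. A version of Theorem \ref{thm:exp} for finitely many particles and discrete time steps would give a complexity bound for the algorithms of \cite{He,Han}.

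\end{document}
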